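\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\vph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Relative types as Lelong numbers:\\[2pt]
a short proof of the analyticity theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Rashkovskii proved that the types of a plurisubharmonic function
relative to an exponentially H\"older continuous family of maximal
weights have analytic upperlevel sets. We give a simpler proof. The
types are shown to be, up to a constant factor, ordinary Lelong numbers
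of a single function with one extra variable. The plurisubharmonicity
of this function follows from the minimum principle for the
Monge--Amp\`ere equation, and one $L^2$ extension then yields equations
for the upperlevel sets. We also include a direct proof of the
representation theorem for tropically additive functionals.
\end{abstract}

\section{Introduction}

The points where a holomorphic function vanishes to at least a given
order form an analytic set, because they are the common zeros of some
of its derivatives. By Siu's theorem \cite{Siu}, the same is true for
the Lelong numbers of a plurisubharmonic function. Kiselman \cite{K94}
and Demailly \cite{D87} extended this to directional and generalized
Lelong numbers.

Another way to measure a singularity is to compare it with a maximal
plurisubharmonic weight $\vph$. This leads to the {\it relative type}
$\sigma(u,\vph)=\liminf u/\vph$, introduced by Rashkovskii \cite{R06}.
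He showed that for suitable families of weights $\vph_\zeta$, the sets
$\{\zeta:\sigma(u,\vph_\zeta)\ge c\}$ are analytic
\cite[Theorem~7.1]{R06}. This {\it analyticity theorem} is our main
subject.

Its proof in \cite{R06} combines four results. Demailly's theorem
\cite[Theorem~6.11]{D85} says that the supremum of $u$ over
$\{\vph_\zeta<r\}$ is plurisubharmonic in the parameters. Kiselman's
minimum principle \cite{K78} turns this supremum into a family of
attenuated potentials. Skoda's theorem and the
H\"ormander--Bombieri--Skoda theorem then present the upperlevel set as
an intersection of a two-parameter family of non-integrability loci.
The generalization in \cite{R09} follows the same scheme, and a variant
of the proof is given in the appendix to \cite{BGMY}. We know of no
proof along other lines.

The argument below uses none of these four results. We prove the
required case of Demailly's theorem directly, from the fact that a
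solution of the homogeneous Monge--Amp\`ere equation has no strict
local minimum (Lemma~\ref{lem:min} and Proposition~\ref{prop:psh}).
Next, if $\beta$ is the H\"older exponent and we put $r=\beta\log|w|$,
then the Lelong number of the supremum at $(\zeta,0)$ is exactly
$\beta\sigma(u,\vph_\zeta)$ (Proposition~\ref{prop:lelong}). So there is
nothing to attenuate, and the analyticity theorem is an immediate
consequence of Siu's. Since Siu's theorem is a special case of the
result, we do not rely on it: the proof is finished by extending one
monomial with the Ohsawa--Takegoshi theorem (Theorem~\ref{th:an}).

Several ingredients have predecessors. The plurisubharmonicity
statement is Demailly's, and only its proof is different here; it is in
the spirit of the local maximum sets of S\l odkowski \cite{Sl}. The
H\"older estimate is the one used in \cite{R06}. For
$\vph_\zeta=\log|\cdot-\zeta|$, our auxiliary function and the identity
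for its Lelong numbers occur in the work of Guan and Zhou \cite{GZ}.
The last step adapts Demailly's proof of Siu's theorem \cite{D92}, with
extension from a disc in place of extension from a point.

The other general result on types in \cite{R06} is the representation
theorem for tropically additive functionals \cite[Theorem~4.3]{R06}. We
prove it as well (Theorem~\ref{th:rep}). Here the saving is smaller: we
keep Rashkovskii's envelope, but need neither convexity of growth
functions nor a preliminary global version of the theorem.

\medskip
Section~\ref{sec:pre} lists the facts we quote. The growth function is
studied in Section~\ref{sec:growth}, and the analyticity theorem is
deduced in Section~\ref{sec:an}. Section~\ref{sec:rep}, on the
representation theorem, is independent of these two.

\section{Preliminaries}\label{sec:pre}

We write $PSH(G)$ for the plurisubharmonic functions
$u\not\equiv-\infty$ on a domain $G$, $PSH^-(G)$ for the nonpositive
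ones, and $PSH_\zeta$ for the germs at $\zeta$. The unit disc is $\D$.
Elementary properties of plurisubharmonic functions and analytic sets
are used freely; see \cite{Dbook}, \cite{Kl}.

\subsection{Maximal functions}

A locally bounded plurisubharmonic function $g$ on an open set
$G\subset\C^N$ is {\it maximal} if, for every open $\omega\Subset G$ and
every $v$ upper semicontinuous on $\overline\omega$ and
plurisubharmonic in $\omega$, the inequality $v\le g$ on
$\partial\omega$ implies $v\le g$ in $\omega$. By the results of Bedford
and Taylor \cite{BT} (see also \cite{Kl}), this is equivalent to
$(dd^cg)^N=0$. Constant functions $v$ give the {\it minimum principle}:
\begin{equation}\label{eq:min}
(dd^cg)^N=0\ \text{ on }G\quad\Longrightarrow\quad
\inf_\omega g\ge\inf_{\partial\omega}g,\qquad \omega\Subset G.
\end{equation}

\subsection{Relative types}

Let $\vph\in PSH_\zeta$ be locally bounded outside $\zeta\in\C^n$, with
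$\vph(\zeta)=-\infty$. For $u\in PSH_\zeta$, put
\[
\sigma(u,\vph)=\liminf_{x\to\zeta}\frac{u(x)}{\vph(x)}\ge0 .
\]
This value does not change when constants are added to $u$ and $\vph$.
For $a>0$, the definition gives, near $\zeta$,
\begin{equation}\label{eq:type}
\sigma(u,\vph)>a\ \Longrightarrow\ u\le a\vph,\qquad\quad
u\le a\vph+O(1)\ \Longrightarrow\ \sigma(u,\vph)\ge a.
\end{equation}
(At the point $\zeta$ itself, $u\le a\vph$ follows from the maximum
principle.) The class $MW_\zeta$ of {\it maximal weights} consists of
those $\vph$ which are maximal in a punctured neighbourhood of $\zeta$.
For $\vph=\log|\cdot-\zeta|$, the type is the Lelong number
$\nu_u(\zeta)$.

\subsection{Extension of holomorphic functions}

We need only the following qualitative form of the Ohsawa--Takegoshi
theorem. It is obtained by iterating the case of a hyperplane.

\begin{theorem}[\cite{OT}]\label{th:OT}
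Let $G\subset\C^N$ be a bounded pseudoconvex domain, $\Phi\in PSH(G)$,
and $\Pi$ a complex affine subspace. Every holomorphic function $f$ on
$G\cap\Pi$ with $\int_{G\cap\Pi}|f|^2e^{-\Phi}<\infty$ has a holomorphic
extension $F$ to $G$ with $\int_G|F|^2e^{-\Phi}<\infty$.
\end{theorem}

\section{The growth function}\label{sec:growth}

Let $\Omega$ be a domain in $\C^n$ and $u\in PSH(\Omega)$. Let
$\vph:\Omega\times\Omega\to[-\infty,\infty)$ be continuous and
plurisubharmonic, and assume that
\begin{enumerate}
\item[(a)] $\vph(x,\zeta)=-\infty$ if and only if $x=\zeta$;
\item[(b)] $(dd^c\vph)^n=0$ on
$\{(x,\zeta)\in\Omega\times\Omega:x\ne\zeta\}$;
\item[(c)] for each compact $K\subset\Omega$ there are $M,\beta>0$ such
that
\[
|e^{\vph(x,\zeta)}-e^{\vph(x,y)}|\le M|\zeta-y|^\beta,\qquad
x,y,\zeta\in K.
\]
\end{enumerate}
These are conditions (ii), (iv) and the local form of (v) in
\cite[Section~7]{R06}. The remaining hypotheses made there will not be
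needed. We write $\vph_\zeta=\vph(\cdot,\zeta)$.

Fix two balls $D\Subset B\Subset\Omega$. After adding constants to $u$
and $\vph$, we have
\[
u\le0\ \text{ on }\overline B,\qquad
\vph>0\ \text{ on }\partial B\times\overline D .
\]
Take $M$ and $\beta$ from (c) with $K=\overline B$. For $\zeta\in D$,
$-\infty\le r<0$ and $w\in\D$, define
\[
\Lambda(\zeta,r)=\max\{u(x):\ x\in\overline B,\ \vph(x,\zeta)\le r\},
\qquad V(\zeta,w)=\Lambda(\zeta,\beta\log|w|).
\]
The sets over which the maximum is taken are compact subsets of $B$
that shrink to $\{\zeta\}$ as $r\to-\infty$. For finite $r$ they are
neighbourhoods of $\zeta$, so $\Lambda(\zeta,r)$ is finite.

Condition (b) will enter only through the next lemma.

\begin{lemma}\label{lem:min}
Let $\psi$ be a finite continuous plurisubharmonic function near
$p\in\C^N$ with $(dd^c\psi)^n=0$, where $n<N$. Let $H$ be a holomorphic
mapping from a neighbourhood of $p$ to $\C^{N-n}$ with $H(p)=0$. Then
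every small sphere $\Sigma$ centered at $p$ contains a point $z$ with
$H(z)=0$ and $\psi(z)\le\psi(p)$.
\end{lemma}

\begin{proof}
Otherwise $|H|$ is bounded away from zero on the compact set
$\Sigma\cap\{\psi\le\psi(p)\}$. For large $A$, the function
$g=\psi+A|H|^2$ then satisfies $\min_\Sigma g>g(p)$. On the other hand,
$(dd^c|H|^2)^{N-n+1}=0$, since this form is pulled back from
$\C^{N-n}$. Each term in the binomial expansion of $(dd^cg)^N$ contains
either this factor or $(dd^c\psi)^n$. Hence $(dd^cg)^N=0$, which
contradicts (\ref{eq:min}).
\end{proof}

\begin{proposition}\label{prop:psh}
The function $V$ is plurisubharmonic in $D\times\D$.
\end{proposition}

\begin{proof}
It is upper semicontinuous, because $u$ is upper semicontinuous, $\vph$
is continuous, and $\overline B$ is compact. Also
$V(\zeta,0)\le V(\zeta,w)\le0$, so on $\{w=0\}$ the function $V$ equals
the upper limit of its values on $\{w\neq0\}$. By the removable
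singularity theorem, it suffices to treat the set $\{w\ne0\}$.

Let $\overline\Delta\subset D\times(\D\setminus\{0\})$ be a closed disc
in a complex line $L$, and let $h(\zeta,w)$ be a holomorphic polynomial
with $V\le\Re h$ on $\partial\Delta$. We must show that $V\le\Re h$ on
$\Delta$. For $z=(x,\zeta,w)\in\C^{2n+1}$, put
\[
\psi(z)=\vph(x,\zeta)-\beta\log|w|,\qquad
E=\{z\in\overline B\times\overline\Delta:\ \psi(z)\le0\}.
\]
The claim follows if the maximum of $v(z)=u(x)-\Re h(\zeta,w)$ on the
compact set $E$ is attained over $\partial\Delta$. Near $E$, the
function $v$ is a decreasing limit of smooth strictly plurisubharmonic
functions, and maxima on compact sets pass to such limits. So we may
replace $v$ by a smooth strictly plurisubharmonic function.

Suppose its maximum on $E$ is attained at a point $p$ over the open disc
$\Delta$. Then $p\in B\times\Delta$. If $\psi(p)<0$, then $v$ has a
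local maximum at $p$ on $\C^n\times L$, which is impossible. Thus
$\psi(p)=0$. In particular, $\psi$ is finite near $p$, and
$(dd^c\psi)^n=0$ there by (b). By Taylor's formula, there is a
holomorphic quadratic polynomial $Q$ with $Q(p)=0$ and
\[
v(z)>v(p)+\Re Q(z)\quad\text{for all $z\ne p$ close to $p$}.
\]
Let $\ell_1=\dots=\ell_n=0$ be affine equations of $\C^n\times L$.
Lemma~\ref{lem:min}, with $N=2n+1$ and $H=(Q,\ell_1,\dots,\ell_n)$,
gives points $z\in E\setminus\{p\}$ arbitrarily close to $p$ with
$Q(z)=0$. At such points $v(z)>v(p)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lelong}
Let $\zeta\in D$ and $\sigma=\sigma(u,\vph_\zeta)$. Then
\begin{gather}
\lim_{w\to0}\frac{V(\zeta,w)}{\log|w|}=\beta\sigma,\label{eq:lower}\\
V(y,w)\le\beta\sigma\log\rho+O(1)\quad\text{as }\
\rho:=|(y-\zeta,w)|\to0.\label{eq:upper}
\end{gather}
In particular, $\nu_V(\zeta,0)=\beta\sigma(u,\vph_\zeta)$.
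\end{proposition}

\begin{proof}
Since $V(\zeta,\cdot)$ is radial and subharmonic, $\Lambda(\zeta,r)$ is
convex and increasing in $r$. It is also nonpositive. Hence
$s=\lim_{r\to-\infty}\Lambda(\zeta,r)/r$ exists in $[0,\infty)$, and
\begin{equation}\label{eq:conv}
\Lambda(\zeta,r)\le sr,\qquad -\infty<r<0.
\end{equation}
Taking $r=\vph(x,\zeta)$, we get $u(x)\le s\vph(x,\zeta)$ for
$x\ne\zeta$ near $\zeta$, so $\sigma\ge s$. If $0<a<\sigma$, then
(\ref{eq:type}) gives $\Lambda(\zeta,r)\le ar$ for $r\ll0$, so $s\ge a$.
Thus $s=\sigma$, which is (\ref{eq:lower}).

If $x\in\overline B$ and $\vph(x,y)\le\beta\log|w|$, then by (c)
\[
e^{\vph(x,\zeta)}\le|w|^\beta+M|y-\zeta|^\beta\le(1+M)\rho^\beta .
\]
Therefore $V(y,w)\le\Lambda(\zeta,\beta\log\rho+\log(1+M))$ for small
$\rho$, and (\ref{eq:upper}) follows from (\ref{eq:conv}).
\end{proof}

\section{Analyticity theorem}\label{sec:an}

\begin{theorem}\label{th:an}
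Let $\Omega$ be a domain in $\C^n$, and let $\vph$ be a continuous
plurisubharmonic function on $\Omega\times\Omega$ satisfying
{\rm(a)--(c)}. For every $u\in PSH(\Omega)$ and $c>0$, the set
\[
S_c=\{\zeta\in\Omega:\ \sigma(u,\vph_\zeta)\ge c\}
\]
is analytic in $\Omega$.
\end{theorem}

\begin{proof}
The assertion is local, so we work in a ball $D$ as in
Section~\ref{sec:growth}. The common zeros of any family of holomorphic
functions form an analytic set. It is therefore enough to find, for each
$\zeta_0\in D\setminus S_c$, a holomorphic function on $D$ that vanishes
on $S_c\cap D$ but not at $\zeta_0$.

Since $\sigma(u,\vph_{\zeta_0})<c$, we can take a positive integer $k$
so large that
\[
m:=\frac{k+n+1}{\beta c}\quad\text{satisfies}\quad
m\beta\sigma(u,\vph_{\zeta_0})<k+1 .
\]
By (\ref{eq:lower}), the function $|w|^{2k}e^{-2mV(\zeta_0,w)}$ is
integrable near $0$. It is then integrable on $\D$, because
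$V(\zeta_0,w)$ increases with $|w|$. Proposition~\ref{prop:psh} and
Theorem~\ref{th:OT} give a holomorphic function $F$ on $D\times\D$ with
\[
F(\zeta_0,w)=w^k,\qquad \int_{D\times\D}|F|^2e^{-2mV}<\infty .
\]

Let $\zeta\in S_c\cap D$. By (\ref{eq:upper}), the function
$|F|^2\rho^{-2(k+n+1)}$ is integrable near $(\zeta,0)\in\C^{n+1}$.
Suppose the Taylor series of $F$ at this point had a nonzero term of
degree at most $k$. Monomials are orthogonal on spheres, so the mean of
$|F|^2$ over the sphere of small radius $\rho$ would be at least a
positive multiple of $\rho^{2k}$. The integral would then diverge, as
$\int_0 d\rho/\rho$ does. Hence all derivatives of $F$ of order at most
$k$ vanish at $(\zeta,0)$.

Thus $(\partial^kF/\partial w^k)(\cdot,0)$ vanishes on $S_c\cap D$,
while its value at $\zeta_0$ is $k!$.
\end{proof}

\begin{remarks}
(1) If Siu's theorem is taken as known, Theorem~\ref{th:OT} and the
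proof above can be omitted. Indeed, by Proposition~\ref{prop:lelong},
\[
S_c\cap D=\{\zeta\in D:\ \nu_V(\zeta,0)\ge\beta c\}.
\]

(2) In (b), as in \cite{R06} and \cite{R09}, the operator $dd^c$ acts on
both variables. The plurisubharmonicity of the growth function, on which
those papers also rely, fails if each $\vph_\zeta$ is merely maximal.
For $\vph=\log|x-\zeta|+|\zeta|^2$ and $u=\Re x_1$, one gets
$\Lambda(\zeta,r)=\Re\zeta_1+e^{r-|\zeta|^2}$, which is not
plurisubharmonic near $\zeta=0$.
\end{remarks}

\section{Representation theorem}\label{sec:rep}

Here we quote one further fact. If $g\in PSH_\zeta$ is locally bounded
outside $\zeta$ and $g(\zeta)>-\infty$, then $(dd^cg)^n$ has no mass at
$\zeta$. This is a special case of Cegrell's theorem
\cite[Theorem~5.11]{C}, by which the part of $(dd^cg)^n$ living on
pluripolar sets is carried by $\{g=-\infty\}$.

\begin{theorem}\label{th:rep}
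Let $D\subset\C^n$ be a bounded domain containing $\zeta$, and let
$\sigma:PSH_\zeta\to[0,\infty)$ have the following properties:
\begin{enumerate}
\item[(i)] $\sigma(cu)=c\,\sigma(u)$ for $c>0$;
\item[(ii)] $\sigma(u)\ge\sigma(v)$ whenever $u\le v+O(1)$ near $\zeta$;
\item[(iii)] $\sigma(\max\{u,v\})=\min\{\sigma(u),\sigma(v)\}$;
\item[(iv)] $\limsup\sigma(u_j)\le\sigma(u)$ whenever
$u_j,u\in PSH^-(D)$ and $u_j\to u$ in $L^1_{loc}(D)$;
\item[(v)] $\sigma(v_0)>0$ for some $v_0\in PSH^-(D)$ that is locally
bounded outside $\zeta$.
\end{enumerate}
Then $\sigma=\sigma(\cdot,\vph)$ for a weight $\vph\in MW_\zeta$, which
is unique up to a bounded term near $\zeta$. If
$\sigma(\log|\cdot-\zeta|)>0$, then
$\limsup_{x\to\zeta}\vph(x)/\log|x-\zeta|<\infty$.
\end{theorem}

\begin{proof}
Assume $\zeta=0$ and $\sigma(v_0)=1$. Following \cite{R06}, let $\vph$
be the regularized upper envelope of
$\M=\{v\in PSH^-(D):\sigma(v)\ge1\}$. By Choquet's lemma and (iii), it
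is the limit in $L^1_{loc}$ of an increasing sequence from $\M$. So by
(iv), $\vph$ is the largest element of $\M$. It is locally bounded
outside $0$, since $\vph\ge v_0$. It is maximal there, since increasing
it plurisubharmonically on a set $\omega\Subset D\setminus\{0\}$ does
not change its germ at $0$.

We claim that for $u\in PSH_0$ and $a>0$,
\begin{equation}\label{eq:key}
\sigma(u)\ge a\quad\Longleftrightarrow\quad
u\le a\vph+O(1)\ \text{ near }0.
\end{equation}
The implication from right to left follows from (i) and (ii).
Conversely, if $\sigma(u)\ge a$, then $v=\max\{u/a,v_0\}$ is locally
bounded outside $0$ and $\sigma(v)\ge1$. Take $r$ small and then $A$
large. Replace $v$ by $\max\{v,A\log(|x|/2r)\}$ for $r\le|x|\le3r$, and
by $A\log(|x|/2r)$ for $|x|>3r$. This extends the germ $v$
plurisubharmonically to $\C^n$. After subtracting a constant, the
extension belongs to $\M$, so $u/a\le\vph+O(1)$.

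Next we check that $\vph(0)=-\infty$. If not, Cegrell's theorem gives
$(dd^c\vph)^n=0$ on all of $D$. Take a ball $B\Subset D$ centered at
$0$, and $C$ such that $\vph\ge-C$ near $\partial B$. For $j>C$, the
function $\max\{\vph,-j\}$ equals $\vph$ near $\partial B$. By Stokes'
theorem it has zero Monge--Amp\`ere mass in $B$, so it is at least $-C$
in $B$ by (\ref{eq:min}). Thus $\vph$ is bounded near $0$, and
(\ref{eq:key}) gives $\sigma(0)\ge1$. But $\sigma(0)=0$ by (i).

Hence $\vph\in MW_0$. Comparing (\ref{eq:key}) with (\ref{eq:type}), we
get $\sigma=\sigma(\cdot,\vph)$. The last assertion of the theorem is
(\ref{eq:key}) for $u=\log|x|$.

Finally, let $\psi\in MW_0$ also represent $\sigma$. Then
$\sigma(\psi)=1$, so $\psi\le\vph+O(1)$ by (\ref{eq:key}). Take a small
ball $B$ centered at $0$, and add a constant to $\psi$ so that
$\psi\ge0$ on $\partial B$. Since $\sigma(\vph,\psi)=\sigma(\vph)=1$,
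for $0<a<1$ the inequality $\vph\le a\psi$ holds near $0$ by
(\ref{eq:type}). It also holds on $\partial B$, and hence in $B$ by the
maximality of $\psi$. Letting $a\to1$ gives $\vph\le\psi$ in $B$.
\end{proof}

\end{document}
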